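\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\ptrop}{Trop_{>0}}
\DeclareMathOperator{\nntrop}{Trop_{\geq 0}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\lt}{lt}
\DeclareMathOperator{\ord}{ord}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\oo}{\mathcal{O}}
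\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\ri}{\overline{\R}}

\begin{document}
\title{Local tropicalization of arbitrary morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\gamma\colon\Gamma\to R/R^*$ be a local morphism from an affine semigroup, where $R$ is any Noetherian local ring, possibly of mixed characteristic. We prove that the points induced by the valuations centered at the maximal ideal form a finite union of relatively open rational cones. This extends the local finiteness theorem of Popescu-Pampu and Stepanov and answers their two questions about it. We determine for which domains the purity statement of that theorem remains true. Then we prove a converse. If $R$ is a complete or normal local domain of dimension $d$, the sets obtained from nonvanishing morphisms are exactly the finite unions of relatively open rational cones of dimension at most $d$, interior to the cone dual to $\Gamma$, which are connected by chains of balanced stars. In particular, the answer depends on $R$ only through its dimension.
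\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Gamma$ be an affine semigroup which is not a group. Denote by $M$ the lattice it generates, by $N$ the dual lattice, and by $\sigma\subset N_\R$ the strictly convex cone of linear forms which are nonnegative on $\Gamma$. Let $(R,\m)$ be a local ring and let $\gamma\colon\Gamma\to R/R^*$ be a \emph{local} morphism of semigroups: it sends the set $\Gamma^+$ of non-invertible elements to classes of elements of $\m$.

Each valuation $v\colon R\to[0,\infty]$ gives a point $\Phi_\gamma(v)=v\circ\gamma$ of the extended cone $\overline\sigma=\Hom(\Gamma,[0,\infty])$. These points form the \emph{nonnegative tropicalization} $\nntrop(\gamma)$. The \emph{local} valuations, those which are positive on $\m$, form a set $\V(R,\m)$. They are sent into the set $\overline\sigma^\circ$ of morphisms which are positive on $\Gamma^+$, and the closure of their image in $\overline\sigma^\circ$ is the \emph{positive tropicalization} $\ptrop(\gamma)$. These notions are due to Popescu-Pampu and Stepanov, whose main result is the following.

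\begin{theorem}[{\cite[Theorem 11.9]{PS13}}]\label{T:PS}
Let $K$ be a field, $\Gamma$ a pointed affine semigroup, $I$ a prime ideal of $K[[\Gamma]]$, and $\gamma$ the natural morphism to $R=K[[\Gamma]]/I$. Then $\ptrop(\gamma)$ and $\nntrop(\gamma)$ are rational, piecewise linear and conical, of pure dimension $\dim R$, and the first is dense in the second.
\end{theorem}

Here $R$ contains a field and $\gamma(\Gamma^+)$ generates $\m$. They asked whether the piecewise linear structure persists for any local morphism to a complete local ring, with or without a field \cite[Problem 15.1]{PS13}. They also asked for a proof of Theorem~\ref{T:PS} which does not rely on global tropical geometry \cite[Problem 15.2]{PS13}. We answer both questions, and then we determine which sets occur.

It is best to take no closure. We call
\[T(\gamma):=\Phi_\gamma(\V(R,\m))\cap N_\R\]
the \textbf{exact tropicalization} of $\gamma$. It lies in the relative interior $\mathring\sigma$ of $\sigma$. A \textbf{rational conical set} is a finite union of relative interiors of rational polyhedral cones. We say that $\gamma$ is \textbf{nonvanishing} if it never takes the value $0$. For a domain this is no restriction, since $\Gamma$ may be replaced by the face on which $\gamma\neq0$.

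\begin{theorem}[Finiteness]\label{T:A}
Let $R$ be a Noetherian local ring and $\gamma$ a local morphism.
\begin{enumerate}
\item $T(\gamma)$ is a rational conical set, and so is the intersection of $\Phi_\gamma(\V(R,\m))$ with each stratum at infinity.
\item The intersection of $\nntrop(\gamma)$ with each stratum is empty or the support of a finite rational fan. The set $\ptrop(\gamma)$ equals $\nntrop(\gamma)\cap\overline\sigma^\circ$ and is dense in $\nntrop(\gamma)$.
\item If $R$ is a domain and $\gamma$ is nonvanishing, then $T(\gamma)$ is dense in $\nntrop(\gamma)$.
\end{enumerate}
\end{theorem}

In fact, one fan serves for all the localizations of a Noetherian ring (Corollary~\ref{C:uniform}). The Noetherian hypothesis cannot be dropped: there is a complete local domain with a round tropicalization (Example~\ref{E:round}).

Purity may fail, even for $R=K[[x,y,z]]$ (Example~\ref{E:nonpure}). It is controlled by the ideal $J\subset\m$ generated by $\gamma(\Gamma^+)$.

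\begin{theorem}[Dimension]\label{T:B}
Let $R$ be a Noetherian local domain of dimension $d\ge1$ and $\gamma$ a nonvanishing local morphism.
\begin{enumerate}
\item $\dim T(\gamma)\le d$.
\item If $R$ is universally catenary, for instance complete, then the dimension of $T(\gamma)$ at each of its points is at least the height of $J$. If moreover $J$ is $\m$-primary, then $T(\gamma)$ is closed in $\mathring\sigma$, of pure dimension $d$, and balanced.
\item If $R$ is not universally catenary, one may choose $\Gamma$ and $\gamma$ so that $J=\m$ and $T(\gamma)$ is not of pure dimension.
\end{enumerate}
\end{theorem}

These two theorems contain Theorem~\ref{T:PS}, and their proofs use no result of global tropical geometry. Our main result is a converse. It involves the following notion.

\begin{definition}
A \textbf{balanced star} is a set of the form
\[\{p+tu_i\mid 0\le t<1,\ 1\le i\le r\},\qquad\text{where } u_1+\dots+u_r=0.\]
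A nonempty set $T\subset N_\R$ is \textbf{taut} if any two of its points are joined by a finite chain of balanced stars contained in $T$, in which consecutive stars meet.
\end{definition}

For instance, draw a letter in a plane of $\R^3$ missing the origin, remove its free ends, and take the cone over it without the apex. The letters X and Y give taut sets, while T and V do not. A local domain is \emph{unibranch} if its normalization is local. Complete and normal Noetherian local domains are unibranch.

\begin{theorem}[Realization]\label{T:C}
Let $R$ be a unibranch Noetherian local domain of dimension $d\geq1$. For a subset $T\subset\mathring\sigma$, the following are equivalent:
\begin{enumerate}
\item $T=T(\gamma)$ for some nonvanishing local morphism $\gamma\colon\Gamma\to R/R^*$;
\item $T$ is a taut rational conical set of dimension at most $d$.
\end{enumerate}
Moreover, if {\rm(2)} holds, there is a morphism $\Gamma\to(\Z[X_1,\dotsc,X_d],\cdot)$ whose evaluation on any system of parameters of any $d$-dimensional Noetherian local ring is a local morphism with exact tropicalization $T$.
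\end{theorem}

Thus every set obtained from such a ring, however singular and of whatever characteristic, is also obtained from polynomials at the origin of $K^d$, for every field $K$. The hypothesis is sharp: (1) implies (2) for no other Noetherian local domain (Proposition~\ref{P:branches}). Corollary~\ref{C:closed} turns the theorem into a finite test for a fan to be a nonnegative tropicalization.

Theorem~\ref{T:A} is proved in Sections~\ref{S:bases} and~\ref{S:finite}, by treating $R$ as a ring of coefficients instead of a quotient of a power series ring. Theorem~\ref{T:B} is proved in Section~\ref{S:dim}, and the two implications of Theorem~\ref{T:C} in Sections~\ref{S:taut} and~\ref{S:real}. Earlier work is discussed in Section~\ref{S:lit}, which ends with two open problems.

\section{Conical sets and valuation spaces}\label{S:notation}

This section fixes the vocabulary and explains how to pass to coordinates.
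\medskip

Rational conical sets are exactly the finite Boolean combinations of half-spaces defined by rational linear forms. They are stable under images and preimages by rational linear maps, and their rational points are dense in them. In particular, \emph{two rational conical sets with the same rational points are equal}. A nonempty closed one is the support of a rational fan.

Given a rational conical set $T\subset\sigma$, there is a regular fan $\Sigma$ with support $\sigma$ such that $T$ is the union of the relative interiors of some of its cones. We say that $\Sigma$ is \textbf{adapted} to $T$, and we denote the set of those cones by $\Sigma_T$. The dimension of $T$ at a point $w$ is the largest dimension of a cone of $\Sigma_T$ containing $w$. We write $\langle\tau\rangle$ for the linear span of a cone $\tau$, and $N_\tau=N\cap\langle\tau\rangle$.

A \textbf{valuation} of a ring $R$ is a map $v\colon R\to\ri=\R\cup\{\infty\}$ such that $v(0)=\infty$, $v(1)=0$, $v(fg)=v(f)+v(g)$ and $v(f+g)\ge\min\{v(f),v(g)\}$. Its \textbf{home} is the prime ideal $v^{-1}(\infty)$. It extends uniquely to any localization at elements of finite value. If $v\ge0$, its \textbf{center} is the prime ideal $\{f\mid v(f)>0\}$. We denote by $\V(R,\p)$ the set of nonnegative valuations with center $\p$. We will often use the following theorem of Chevalley.

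\begin{lemma}[{\cite[II, 7.1.7]{EGA}}]\label{L:dvr}
A Noetherian local domain which is not a field is dominated by a discrete valuation ring with the same field of fractions.
\end{lemma}

The space $L=\Hom(\Gamma,\ri)$, with the topology of pointwise convergence, is the disjoint union of the \emph{strata} $(N/N_\tau)_\R$, where $\tau$ runs over the faces of $\sigma$ \cite[Section 4]{PS13}. Choose generators $m_1,\dotsc,m_n$ of $\Gamma$ and representatives $f_i\in R$ of the classes $\gamma(m_i)$. Evaluation at the $m_i$ embeds $L$ topologically in $\ri^n$. On each stratum it is an injective rational linear map to a stratum of $\ri^n$. It sends $\Phi_\gamma(v)$ to
\[v(f):=(v(f_1),\dotsc,v(f_n)).\]
So it is enough to prove Theorem~\ref{T:A} for the map $v\mapsto v(f)$. When $\Gamma=\N^n$ we write $T(f_1,\dotsc,f_n)$ for $T(\gamma)$.

\section{Standard bases over a Noetherian ring}\label{S:bases}

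We show that an ideal of Laurent polynomials with coefficients in a Noetherian ring has only finitely many initial ideals.
\medskip

Let $A$ be a Noetherian ring and $I$ an ideal of $A[X^{\pm1}]=A[X_1^{\pm1},\dotsc,X_n^{\pm1}]$. For $w\in\R^n$, give to $X^m$ the weight $\langle w,m\rangle$. The \textbf{initial form} $\init_wg$ of $g\neq0$ is the sum of its terms of least weight, and $\init_wI$ is the ideal generated by the initial forms of the nonzero elements of $I$. This ideal is graded by the weight. Each of its nonzero homogeneous elements $h$ is the initial form of an element of $I$. Indeed, write $h=\sum h_j\init_wg_j$, with $g_j\in I$ and $h_j$ homogeneous of the appropriate weight; then $h=\init_w(\sum h_jg_j)$.

\begin{proposition}\label{P:fan}
There is a complete rational fan in $\R^n$ such that $\init_wI$ is constant on the relative interior of each of its cones.
\end{proposition}

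\begin{proof}
Let $H\subset A[X_0,\dotsc,X_n]$ be the ideal spanned by the homogeneous polynomials $F$ such that $F(1,X)\in I$. Let $\prec$ be a total order on $\Z^{n+1}$ compatible with addition. Denote by $\lt_\prec F$ the least term of $F$, including its coefficient. Call a finite set $G$ of nonzero homogeneous elements of $H$ a \emph{standard basis} for $\prec$ if the ideal $(\lt_\prec G)$ contains $\lt_\prec F$ for every nonzero homogeneous $F\in H$. Standard bases exist by Hilbert's basis theorem.

If a term $cX^m$ of a homogeneous polynomial lies in $(\lt_\prec G)$, we can cancel it by subtracting a sum $\sum c_gX^{m_g}g$, in which each $X^{m_g}g$ has least monomial $X^m$. This \emph{reduction} otherwise changes only coefficients of greater monomials of the same degree, and there are finitely many of those.

Let $G$ be a standard basis for $\prec$, and let $\prec'$ give the same least terms to the elements of $G$. We claim that $G$ is a standard basis for $\prec'$. Otherwise there is a nonzero homogeneous $F\in H$ with $\lt_{\prec'}F\notin(\lt_\prec G)$. Go through the monomials of its degree in $\prec'$-increasing order, and reduce with respect to $\prec'$ whenever possible. The $\prec'$-least term is untouched. So we obtain a nonzero homogeneous element of $H$ with no nonzero term in $(\lt_\prec G)$. This is absurd, since its $\prec$-least term lies in that ideal.

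The orders form a closed subspace of $\{0,1\}^{\Z^{n+1}\times\Z^{n+1}}$, hence a compact space. By the claim, a standard basis for one order is a standard basis for all nearby orders. A finite union of standard bases is therefore a standard basis $G$ for every order.

Now fix $w$, give weight $0$ to $X_0$, and choose an order which compares weights first. Successive reductions of the least term express any nonzero homogeneous $F\in H$ as $\sum c_jX^{m_j}g_j$, where $g_j\in G$ and no monomial of $X^{m_j}g_j$ has smaller weight than $\init_wF$. Taking components of that weight, we get $\init_wF\in(\init_wG)$. Up to a monomial factor, each element of $I$ is of the form $F(1,X)$. So $\init_wI$ is generated by the initial forms of the polynomials $g(1,X)$, for $g\in G$. The common refinement of the normal fans of their Newton polytopes has the required property.
\end{proof}

\section{The finiteness theorem}\label{S:finite}

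Here we describe the values of the valuations with a prescribed center in terms of initial ideals, and we deduce Theorem~\ref{T:A}.
\medskip

\begin{theorem}\label{T:center}
Let $A$ be a Noetherian ring, $B=A[X^{\pm1}]/I$, $\p\in\spec A$ and $w\in\R^n$. The following are equivalent:
\begin{enumerate}
\item some valuation $v$ of $B$ with $v(X)=w$ induces an element of $\V(A,\p)$;
\item $\p$ lies in the image of $\spec(A[X^{\pm1}]/\init_wI)\to\spec A$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: {\rm(1)} implies {\rm(2)}.} If (2) fails, some $a\in A\setminus\p$ belongs to $\init_wI+\p A[X^{\pm1}]$. Taking components of weight $0$, we find an element of $I$ which is the sum of $a$, of terms of weight $0$ with coefficients in $\p$, and of terms of positive weight. A valuation as in (1) would give it the value $0$ instead of $\infty$.

\emph{Step 2: {\rm(2)} implies {\rm(1)} for rational $w$.} By (2), there is a morphism $\phi$ from $A[X^{\pm1}]$ to a field which kills $\init_wI$ and whose kernel meets $A$ in $\p$. If $w=0$, compose $\phi$ with the trivial valuation. Otherwise we may assume that $w$ is a primitive integral vector.

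Let $B_w\subset B$ be the $A$-subalgebra generated by the monomials of nonnegative weight, and let $t\in B_w$ be a monomial of weight $1$. Then $B_w$ is Noetherian, $t$ is not a zero divisor in it, and $B=B_w[1/t]$. Applying $\phi$ to the component of weight $0$ defines a ring morphism on $B_w$. Its kernel is a prime ideal $\q\ni t$ lying over $\p$. Choose a minimal prime $\q_0\subset\q$. It does not contain $t$. Lemma~\ref{L:dvr}, applied to $(B_w/\q_0)_\q$, gives $v\in\V(B_w,\q)$ with $0<v(t)<\infty$. Rescale it so that $v(t)=1$, and extend it to $B$. The monomials of weight $0$ are units of $B_w$, so $v(X)=w$.

\emph{Step 3: arbitrary centers.} Let $P$ be the set of points $v(X)$, where $v$ is a valuation of $B$ which is nonnegative on $A$. Let $P'$ be the set of $w$ with $\init_wI\ne(1)$, a rational conical set by Proposition~\ref{P:fan}. By Steps 1 and 2, $P\subset P'$ and $P$ contains the rational points of $P'$. Moreover, $P$ is closed. Indeed, if $v(X)$ stays in a compact set, then each $v(b)$ is bounded below by a constant $c_b$, and the valuations concerned form a closed subset of the compact space $\prod_{b\in B}[c_b,\infty]$. Hence $P=P'$ is a rational conical set.

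\emph{Step 4: the center $\p$.} Let $a_1,\dotsc,a_k$ generate $\p$. The valuations in (1) correspond to the valuations of $B\otimes_AA_\p$ which are nonnegative on $A_\p$ and positive on all the $a_i$. Sort them according to the set $S$ of indices $i$ with $v(a_i)<\infty$. Apply Step 3 to the $A_\p$-algebra obtained by killing the $a_i$ for $i\notin S$ and inverting the others, which we use as additional Laurent coordinates. Impose that these coordinates be positive, and project to $\R^n$. This shows that the $w$ satisfying (1) form a rational conical set. So do those satisfying (2), by Proposition~\ref{P:fan}. The two sets have the same rational points, so they are equal.
\end{proof}

\begin{corollary}\label{C:uniform}
Let $R$ be a Noetherian ring and $\gamma\colon\Gamma\to R/R^*$ any morphism. Each stratum of $L$ carries a complete rational fan, with a constructible set $C_\tau\subset\spec R$ attached to each cone $\tau$, such that for every $\p\in\spec R$ the trace of $\Phi_\gamma(\V(R,\p))$ on the stratum is the union of the $\mathring\tau$ with $\p\in C_\tau$.
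\end{corollary}

\begin{proof}
Use the coordinates $f_i$ of Section~\ref{S:notation}. The valuations which are finite exactly on the $f_i$ with $i\in S$ are the valuations of the ring $B$ obtained from $R$ by inverting these $f_i$ and killing the others. It is a quotient of $R[X_i^{\pm1}\mid i\in S]$. Apply Proposition~\ref{P:fan} and Theorem~\ref{T:center}. The images in Theorem~\ref{T:center}(2) are constructible by Chevalley's theorem on morphisms of finite type.
\end{proof}

\begin{proposition}\label{P:dense}
Let $R$ be a Noetherian local domain, $f_1,\dotsc,f_n\in R\setminus\{0\}$, and $v$ a nonnegative valuation of $R$. Then $v(f)$ is a limit in $[0,\infty]^n$ of points $v'(f)$, where $v'$ is a local valuation with home $0$.
\end{proposition}

\begin{proof}
If $R$ is a field, take $v'=v$. Otherwise, we first show that any finite set of strict inequalities $v(a_j)<v(b_j)$, between nonzero elements of $R$, is also satisfied by some $v'$. Let $R'$ be the $R$-algebra generated by the fractions $b_j/a_j$. The valuation $v$ extends to $R'$ and is positive on these fractions. They generate with $\m$ a proper ideal. Indeed, otherwise a unit $1-\mu$, with $\mu\in\m$, would be a polynomial in the $b_j/a_j$ without constant term, and would have positive value. Localize $R'$ at a prime containing this ideal, and apply Lemma~\ref{L:dvr}.

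Suppose that some value, say $v(f_1)$, is finite and positive. Keep the inequality $0<v(f_1)$, and finitely many of the strict inequalities between the $v(f_i)$ and positive rational multiples of $v(f_1)$. Rescaling $v'$ so that $v'(f_1)=v(f_1)$, we approximate $v(f)$ as well as we like.

Otherwise, let $a$ be the product of the $f_i$ of value $0$, and fix an integer $k\geq1$. Keep the inequalities $v(a^{k^2})<v(f_i)$ for the $f_i$ of infinite value, and rescale $v'$ so that the least of these $v'(f_i)$ is $k$. Then $v'(a)<1/k$. If no $f_i$ has infinite value, simply multiply any $v'$ by $1/k$. In both cases, let $k$ tend to infinity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:A}]
Point (1) follows from Corollary~\ref{C:uniform}. By the same corollary, $\nntrop(\gamma)=\bigcup_\p\Phi_\gamma(\V(R,\p))$ meets each stratum in a rational conical set. It is compact, because the nonnegative valuations form a closed subset of $[0,\infty]^R$. Every valuation factors through $R/\q$ for some minimal prime $\q$. Apply Proposition~\ref{P:dense} to $R/\q$ and to the $f_i\notin\q$. We find that $\nntrop(\gamma)$ is the closure of $\Phi_\gamma(\V(R,\m))$, which proves (2). Point (3) follows directly from Proposition~\ref{P:dense}.
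\end{proof}

\begin{corollary}\label{C:sop}
If $x_1,\dotsc,x_d$ is a system of parameters of a Noetherian local ring, with $d\ge1$, then $T(x_1,\dotsc,x_d)=\R_{>0}^d$.
\end{corollary}

\begin{proof}
By Theorem~\ref{T:A}, it is enough to reach each $w\in\Z_{>0}^d$. Put $\ell=w_1\cdots w_d$ and $h_i=x_i^{\ell/w_i}$. By Krull's height theorem, the $d-1$ differences $h_i-h_1$ lie in a prime $\q\ne\m$, and $h_1\notin\q$. A discrete valuation dominating $R/\q$ gives the same finite positive value to all the $h_i$. So $v(x)$ is a positive multiple of $w$.
\end{proof}

\begin{example}\label{E:round}
Let $C\subset\R^3$ be the round cone defined by $w_1\ge0$ and
\[(w_2-2w_1)^2+(w_3-2w_1)^2\le w_1^2.\]
Let $S=\check C\cap\Z^3$, and let $V$ be the ring of all formal series $\sum_{m\in S}c_mX^m$ over a field $K$. Each interior point of $C$ defines a monomial valuation of $V$ with home $0$, so $V$ is a domain. It is $X_1$-adically complete, and $X_2,X_3\in X_1V$. Put $R=K+X_1V$ and $\m=X_1V$. Since $\m^k=X_1^kV$, the ring $R$ is an $\m$-adically complete local domain.

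The monomial valuations show that $T(X_1,X_2,X_3)$ contains the interior of $C$. Conversely, a local valuation $v$ with $v(X_1)<\infty$ extends to $V\subset R[1/X_1]$. For $h\in V$ we have $v(X_1h^k)\ge0$ for all $k\geq1$, hence $v(h)\ge0$. Applying this to monomials gives $v(X)\in C$. So the real part of the positive tropicalization is $C\setminus\{0\}$, which is not polyhedral.
\end{example}

\section{Dimension and balancing}\label{S:dim}

In this section we relate $T(\gamma)$ to the closed fiber of a toric modification of $\spec R$, and we prove Theorem~\ref{T:B}.
\medskip

Let $R$ be a Noetherian local domain of dimension $d\geq1$, with residue field $k$ and field of fractions $F$. Let $\gamma$ be a nonvanishing local morphism, and let $\Sigma$ be a fan adapted to $T=T(\gamma)$. The morphism $\gamma$ extends to $M\to F^*/R^*$. As $M$ is free, this lifts to a morphism $m\mapsto\chi^m$ from $M$ to $F^*$. For $\tau\in\Sigma$, put
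\[R_\tau=R[\chi^m\mid m\in\check\tau\cap M]\subset F.\]
The schemes $\spec R_\tau$ glue to an integral scheme $X$. It is closed in the pull-back of the toric scheme of $\Sigma$ by $\spec R\to\spec\Z[\Gamma]$. Therefore $X\to\spec R$ is proper and birational. Denote by $E$ its closed fiber, which is proper over $k$.

The scheme $X$ is partitioned into the preimages $X^\tau$ of the toric orbits. If $\tau$ is generated by the first $e$ vectors of a basis of $N$, and $t_1,t_2,\dotsc$ are the monomials $\chi^m$ of the dual basis, then $X^\tau$ is defined in $\spec R_\tau$ by $t_1=\dots=t_e=0$. The union of the $X^{\tau'}$ with $\tau'\supset\tau$ is closed in $X$.

\begin{lemma}\label{L:orbits}
$E$ meets $X^\tau$ if and only if $\tau\in\Sigma_T$. In that case $\mathring\tau$ contains $\Phi_\gamma(v)$ for some local valuation $v$ with home $0$.
\end{lemma}

\begin{proof}
Let $y\in E\cap X^\tau$. A discrete valuation $v$ of $F$ dominating $\oo_{X,y}$ is local on $R$. For $m\in\check\tau\cap M$ we have $v(\chi^m)\geq0$, with equality exactly when $m\in\tau^\perp$. So $\Phi_\gamma(v)\in\mathring\tau$. Conversely, a local valuation $v$ with $\Phi_\gamma(v)\in\mathring\tau$ extends to a nonnegative valuation of $R_\tau$, whose center lies in $E\cap X^\tau$.
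\end{proof}

Let $C\subset E$ be an integral closed curve with generic point in $X^\rho$. For a closed point $c$ of its normalization, let $X^{\tau_c}$ be the stratum containing the image of $c$. Define $u_c\in N/N_\rho=\Hom(M\cap\rho^\perp,\Z)$ by $u_c(m)=\ord_c(\chi^m|_C)$.

\begin{lemma}\label{L:curve}
Each $\tau_c$ belongs to $\Sigma_T$ and has $\rho$ as a face. The vector $u_c$ lies in the image of $\mathring\tau_c$ modulo $\langle\rho\rangle$. It is zero for all but finitely many $c$, and
\begin{equation}\label{E:degree}
\sum_c\,[k(c):k]\,u_c=0.
\end{equation}
\end{lemma}

\begin{proof}
The first assertion follows from Lemma~\ref{L:orbits}. For $m\in\check\tau_c\cap\rho^\perp\cap M$, the function $\chi^m$ is regular at $c$, and it is invertible there exactly when $m\in\tau_c^\perp$. This gives the second. The rest says that a principal divisor on a complete curve has degree zero.
\end{proof}

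\begin{definition}
A rational conical set $T$ of pure dimension $d$, closed in $\mathring\sigma$, is \textbf{balanced} if, for each adapted fan, the $d$-dimensional cones $\tau\in\Sigma_T$ carry positive integers $\omega(\tau)$ such that
\[\sum_{\tau\supset\rho}\omega(\tau)\,n_{\tau/\rho}=0\quad\text{in }N/N_\rho\]
for every $(d-1)$-dimensional $\rho\in\Sigma_T$. Here $n_{\tau/\rho}$ is the primitive generator of the image of $\tau$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{T:B}]
(1) The relative interior of an $e$-dimensional cone of $\Sigma_T$ contains a point $w$ for which the group $\langle w,M\rangle$ has rank $e$. We have $w=\Phi_\gamma(v)$ for a local valuation $v$, with some home $\q$. By Abhyankar's inequality \cite[Appendix 2]{ZS60}, the rational rank of a valuation dominating the Noetherian local domain $R/\q$ is at most $\dim R/\q$. So $e\le d$.

(2) Assume first that $J$ is $\m$-primary. A nonnegative valuation $v$ with $\Phi_\gamma(v)\in\mathring\sigma$ is then local. So $T=\nntrop(\gamma)\cap\mathring\sigma$ is closed in $\mathring\sigma$. For the same reason, $X^\tau\subset E$ whenever $\mathring\tau\subset\mathring\sigma$. As $R$ is universally catenary, the dimension formula \cite[Theorem 15.6]{M86} gives
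\[\dim\oo_{X,y}=d-\operatorname{trdeg}_kk(y)\qquad\text{for all }y\in E.\]

\emph{Purity.} Let $\tau$ be maximal in $\Sigma_T$, of dimension $e$. By Lemma~\ref{L:orbits}, $X^\tau$ is nonempty and closed in $E$. Being both proper and affine over $k$, it is finite. At each of its points $y$, the ideal $(t_1,\dotsc,t_e)$ is primary to the maximal ideal of the $d$-dimensional ring $\oo_{X,y}$. Hence $e\ge d$, and $e=d$ by (1).

\emph{Balancing.} For such a cone, define using Hilbert--Samuel multiplicities
\[\omega(\tau)=\sum_{y\in X^\tau}[k(y):k]\;e(t_1,\dotsc,t_d;\oo_{X,y}).\]
Let $\rho\in\Sigma_T$ have dimension $d-1$, and let $Y\subset E$ be the union of the $X^\tau$ with $\tau\supset\rho$. It is locally defined in $X$ by $d-1$ equations, so it has no isolated point. The set $Y\setminus X^\rho$ is finite and locally defined in $Y$ by one equation. A component of $Y$ of dimension at least $2$ could not lie in the affine scheme $X^\rho$, so it would meet $Y\setminus X^\rho$ in positive dimension, which is impossible. Therefore the components of $Y$ are curves $C_j$ with generic points in $X^\rho$. Let $\mu_j$ be the multiplicity of the ideal $(t_1,\dotsc,t_{d-1})$ of $X^\rho$ in the $(d-1)$-dimensional ring $\oo_{X,C_j}$.

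Let $y\in X^\tau$, where $\tau\supsetneq\rho$, and let $t_d$ be the remaining coordinate of $\tau$. Lech's associativity formula \cite{L57} reads
\[e(t_1,\dotsc,t_d;\oo_{X,y})=\sum_{C_j\ni y}\mu_j\,e(t_d;\oo_{C_j,y}).\]
Moreover, $e(t_d;\oo_{C_j,y})=\sum_c[k(c):k(y)]\ord_c(t_d)$, where $c$ runs over the points above $y$ of the normalization of $C_j$ \cite[Example 1.2.3]{F98}. For these points $u_c=\ord_c(t_d)\,n_{\tau/\rho}$, while $u_c=0$ above $X^\rho$. So the balancing condition at $\rho$ is the sum of the relations \eqref{E:degree} for the curves $C_j$, with coefficients $\mu_j$.

\emph{Arbitrary $J$.} Let $h$ be the height of $J$. As $R$ is catenary, $\dim R/J=d-h$. Choose $d-h$ nonzero elements of $\m$ which generate with $J$ an $\m$-primary ideal. They extend $\gamma$ to a morphism $\gamma'$ on $\Gamma\times\N^{d-h}$, and $T(\gamma')$ has pure dimension $d$. Its projection to $N_\R$ lies in $T$ and contains the points given by local valuations with home $0$. So it is dense in $T$, by Proposition~\ref{P:dense}. Each $d$-dimensional cone projects to a cone of dimension at least $h$, and the assertion follows.

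(3) By Ratliff's theorem \cite[Theorem 31.6]{M86}, the completion $\widehat R$ has a minimal prime $\q$ with $\dim\widehat R/\q<d$. Choose $g\in\widehat R\setminus\q$ lying in all the other minimal primes, and a local valuation $v$ of $\widehat R$ with home $\q$. Let $f_1,\dotsc,f_n$ be nonzero generators of $\m$. Choose an integer $s$ with $s\min_i v(f_i)>v(g)$, and $f_0\in\m$ with $f_0-g\in\m^s\widehat R$. Then $v(f_0)=v(g)$.

The rings $R$ and $\widehat R$ have the same local valuations \cite[Corollary 5.17]{PS13}. So $T(f_0,\dotsc,f_n)$ is the union of the exact tropicalizations for the rings $\widehat R/\q'$, with $\q'$ minimal. By flatness, no $f_i$ lies in $\q'$. By (2), each of these sets has pure dimension $\dim\widehat R/\q'$, and one of them has dimension $d$. For $\q'\ne\q$, their points satisfy the closed condition $w_0\ge s\min\{w_1,\dotsc,w_n\}$. The point $v(f)$ does not. So the dimension of the union at $v(f)$ is less than $d$.
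\end{proof}

\begin{example}\label{E:nonpure}
For $R=K[[x,y,z]]$ we have
\[T(x,\,z,\,x+yz)=\{(a,b,a)\mid 0<a\le b\}\ \cup\ \{(a,b,c)\mid a>b>0,\ c>b\}.\]
The inclusion $\subset$ follows from $v(y)>0$. For the converse, Corollary~\ref{C:sop} gives the first set directly, and gives the second after the substitution $x=zx'$, applied to the parameters $z,x',x'+y$. Here $J$ has height $2$, and both local dimensions allowed by Theorem~\ref{T:B} occur. Note also that this set is not closed in $\mathring\sigma$.
\end{example}

\section{Taut conical sets}\label{S:taut}

We translate tautness into the connectedness of a finite graph, and we prove that exact tropicalizations of unibranch domains are taut.
\medskip

\begin{definition}
Let $\Sigma$ be adapted to a rational conical set $T\subset\mathring\sigma$. A cone $\rho\in\Sigma_T$ is \textbf{linked} to $\tau_1\in\Sigma_T$ if there are cones $\tau_1,\dotsc,\tau_r\in\Sigma_T$, all having $\rho$ as a face, and points $q_i\in\mathring\tau_i$ such that
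\begin{equation}\label{E:link}
q_1+\dots+q_r\in\langle\rho\rangle.
\end{equation}
The \textbf{graph of} $T$ has vertex set $\Sigma_T$, and an edge joins two cones if one is linked to the other.
\end{definition}

The solutions of \eqref{E:link} form a rational conical set, so the $q_i$ may be taken rational. Note that $\rho$ is linked to all the $\tau_i$.

\begin{lemma}\label{L:graph}
Let $\tau,\tau'\in\Sigma_T$. A point of $\mathring\tau$ and a point of $\mathring\tau'$ are joined by a chain of balanced stars in $T$ if and only if $\tau$ and $\tau'$ lie in the same component of the graph. In particular, a nonempty $T$ is taut if and only if its graph is connected.
\end{lemma}

\begin{proof}
Two points of a relatively open cone lie on an open segment inside it, and this is a balanced star. Given \eqref{E:link} and $p\in\mathring\rho$, consider the balanced star at $p$ with vectors $\epsilon q_1,\dotsc,\epsilon q_r$ and $-\epsilon\sum q_i$. For small $\epsilon>0$ it lies in $T$, and it meets $\mathring\rho$ and $\mathring\tau_1$. This proves one implication.

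Conversely, consider a balanced star in $T$ and a point $x=p+tu_i$ of it, with $0\le t<1$. Let $(u'_j)$ be the family $(u_1,\dotsc,u_r)$ if $t=0$, and $(u_i,-u_i)$ if $t>0$. For small $\epsilon>0$, the point $x+\epsilon u'_j$ lies in the relative interior of a cone $\tau_j\in\Sigma_T$ independent of $\epsilon$. Let $\rho$ be the cone with $x\in\mathring\rho$. It is a face of each $\tau_j$. The points $x+\epsilon u'_j$ add up to a multiple of $x$, so $\rho$ is linked to each $\tau_j$. Hence the component of the graph determined by $p+tu_i$ is locally constant in $t\in[0,1)$. It is therefore constant on the star.
\end{proof}

\begin{proposition}\label{P:branches}
A Noetherian local domain $R$ of positive dimension is unibranch if and only if $T(\gamma)$ is taut for every $\Gamma$ and every nonvanishing local morphism $\gamma\colon\Gamma\to R/R^*$.
\end{proposition}

\begin{proof}
Assume that $R$ is unibranch, and use the notation of Section~\ref{S:dim}. The ring $H^0(X,\oo_X)$ is finite over $R$ and contained in $F$, hence local. By Zariski's connectedness theorem \cite[III, 4.3]{EGA}, the nonempty scheme $E$ is connected.

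Let $Y$ be an irreducible component of $E$, with generic point in $X^\rho$. Suppose that $Y$ meets $X^\tau$, with $\tau\ne\rho$. Through a closed point of $Y\cap X^\tau$ passes an integral closed curve of $Y$ which meets the dense open subset $Y\cap X^\rho$. Lemma~\ref{L:curve}, applied to this curve, shows that $\rho$ is linked to $\tau$. So all the strata met by $Y$ belong to one component of the graph. Since $E$ is connected and meets $X^\tau$ for every $\tau\in\Sigma_T$, the graph is connected.

Assume now that $R$ is not unibranch. Then some finite extension $R'\subset F$ has at least two maximal ideals. Choose $c\in R'$ such that $c$ lies in one of them and $1-c$ lies in all the others. Write $c/(1-c)=a/b$ with $a,b\in\m\setminus\{0\}$. A local valuation of $R$ with home $0$ is centered on $R'$ at a maximal ideal, so exactly one of $v(c)$ and $v(1-c)$ is positive. Both cases occur, by Lemma~\ref{L:dvr}. Hence $T(a,b)$ has points on both sides of the diagonal. It has none on the diagonal, by Lemma~\ref{L:orbits} applied to an adapted fan containing that ray. So it is disconnected, and it cannot be taut.
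\end{proof}

Together with Theorems~\ref{T:A} and~\ref{T:B}(1), this proves that (1) implies (2) in Theorem~\ref{T:C}.

\section{The realization theorem}\label{S:real}

In this section we construct polynomials with a prescribed exact tropicalization. Open cones are obtained from systems of parameters, and they are assembled by repeated substitutions in one of the variables.
\medskip

Fix a taut rational conical set $T\subset\mathring\sigma$ of dimension at most $d$. If $d=1$, then $T$ is connected, so it is an open ray $\R_{>0}\,p$ with $p\in N$. By Corollary~\ref{C:sop}, the morphism $m\mapsto X_1^{\langle p,m\rangle}$ has the required property.

From now on $d\ge2$. We name the variables $x$, $y$ and $z=(z_3,\dotsc,z_d)$, and we put $\Lambda=\Z[x,y,z]$. A polynomial $g\in\Lambda$ is \textbf{distinguished} if it is monic in $y$, of degree $\deg g\geq1$, and its other coefficients lie in the ideal $(x,z)$ of $\Z[x,z]$. Every valuation is nonnegative on the integers. So, for such $g$ and for an element $\eta$ of a ring containing $x$ and $z$:
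\begin{equation}\label{E:dist}
v(g(x,\eta,z))=\deg g\cdot v(\eta)\qquad\text{if } v(x)>0,\ v(z_i)>0\text{ for all }i,\text{ and }v(\eta)\le0.
\end{equation}

\begin{definition}
A \textbf{model} $\G$ consists of a rational point $p\in T$, called its \textbf{base point}, and a finite nonempty family of pairs $(g_j,a_j)$, where $g_j$ is distinguished and $a_j\in\sigma\setminus\{0\}$ is rational. Its \textbf{slope} is $b=\sum\deg g_j\cdot a_j$. A valuation $v$ of $\Lambda$ is \textbf{admissible} for $\G$ if it is positive on the variables and finite on $x$ and on the $g_j$. We then set
\[\G(v)=v(x)\,p+\sum_jv(g_j)\,a_j.\]
The model \textbf{covers} a subset $U\subset T$ if:
\begin{itemize}
\item[(M1)] $\G(v)\in T$ for every admissible $v$;
\item[(M2)] for every $d$-dimensional Noetherian local ring $R$, every morphism $\Lambda\to R$ sending the variables to a system of parameters, and every $w\in U$, some local valuation of $R$ induces an admissible $v$ with $\G(v)=w$.
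\end{itemize}
For $u\in N_\Q$, we say that $U$ is \textbf{reachable from $p$ in the direction $u$} if it is covered by a model with base point $p$ and slope in $\Q_{>0}\,u+\Q\,p$.
\end{definition}

Three operations preserve the property of covering $U$:
\begin{itemize}
\item multiplying $p$ and all the $a_j$ by the same positive rational number;
\item replacing $x$ by $x^k$ in the $g_j$, and $p$ by $kp$;
\item replacing $y$ by $y^k$ in the $g_j$, which multiplies $b$ by $k$.
\end{itemize}
Indeed, valuations may be rescaled, and powers of parameters are parameters. Consequently, \emph{the base point and the slope may be multiplied independently by any positive rational numbers}.

\begin{lemma}\label{L:leaf}
Let $p\in T$ and $a_2,\dotsc,a_e\in\sigma\setminus\{0\}$ be rational, with $2\le e\le d$. If the set $U=\R_{>0}\,p+\sum\R_{>0}\,a_j$ lies in $T$, then it is reachable from $p$ in the direction $\sum a_j$.
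\end{lemma}

\begin{proof}
Take $g_2=y$ and $g_j=y-z_j$ for $3\le j\le e$. Condition (M1) is clear. Condition (M2) follows from Corollary~\ref{C:sop}, applied to the system of parameters $x,y,y-z_3,\dotsc,y-z_d$.
\end{proof}

We say that a rational vector $u$ \textbf{points into $T$ at $p$} if $p+tu\in T$ for all small $t>0$. In that case the empty set is reachable from $p$ in the direction $u$: apply Lemma~\ref{L:leaf} with $e=2$ and $a_2=p+\epsilon u$. The next lemma is the main step of the construction.

\begin{lemma}\label{L:graft}
Let $p,p'$ be rational points with $[p,p']\subset T$. Let $U_1,\dotsc,U_r$ be reachable from $p$ in the directions $u_1,\dotsc,u_r$, where $r\geq1$. Assume that $p-p'-\sum u_i$ is a sum of rational vectors pointing into $T$ at $p$. Then $\bigcup U_i$ is reachable from $p'$ in the direction $p-p'$.
\end{lemma}

\begin{proof}
Adding copies of the empty set to the $U_i$, we may assume that $\sum u_i=p-p'$.

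There are monic polynomials $P_1,\dotsc,P_r\in\Z[s]$ of the same degree $D\geq1$, any two of which generate the unit ideal. For instance, take suitable powers of the polynomials $Q_1=s$, $Q_{i+1}=1+Q_1\cdots Q_i$.

Choose models $\G_i$ covering $U_i$, with base point $p$, pairs $(g_{ij},a_{ij})$ and slope $b_i\in u_i+\Q\,p$. Then $p'+\sum b_i=cp$ for some $c\in\Q$. As $\sigma$ is strictly convex, $c>0$. Rescale the models so that each slope is divided by $cD$, and denote the new slopes again by $b_i$. Setting $p''=p'/c$ and $b=D\sum b_i$, we now have
\[p''+b=p.\]
Let $\G$ be the model with base point $p''$ and pairs $(\tilde g_{ij},a_{ij})$, where
\[\tilde g_{ij}=x^{D\deg g_{ij}}\;g_{ij}\bigl(x,\,P_i(y/x),\,z\bigr).\]
This is a polynomial, monic of degree $D\deg g_{ij}$ in $y$ and congruent to a power of $y$ modulo $x$. So it is distinguished, and the slope of $\G$ is $b=p-p''\in(p-p')+\Q\,p'$. Since base points can be rescaled, it is enough to show that $\G$ covers $\bigcup U_i$.

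\emph{Proof of} (M1). Let $v$ be admissible for $\G$. Extend it to $\Lambda[1/x]$ and put $s=y/x$. The powers of $x$ in the $\tilde g_{ij}$ contribute $v(x)\,b$ to $\G(v)$, so
\[\G(v)=v(x)\,p+\sum_i\Psi_i,\qquad\text{where }\ \Psi_i=\sum_jv\bigl(g_{ij}(x,P_i(s),z)\bigr)\,a_{ij}.\]
By \eqref{E:dist}, $\Psi_i=v(P_i(s))\,b_i$ whenever $v(P_i(s))\le0$.

If $v(s)<0$, then $v(P_i(s))=Dv(s)$ for all $i$. Hence
\[\G(v)=v(x)\,p+v(s)\,b=v(y)\,p-v(s)\,p''.\]
This is a positive combination of $p$ and $p'$, so it lies in $T$.

If $v(s)\ge0$, then all the $v(P_i(s))$ are nonnegative. At most one is positive, because any two $P_i$ generate the unit ideal. If none is, then $\G(v)=v(x)\,p\in T$. If $v(P_i(s))>0$, let $v_i$ be the valuation of $\Lambda$ obtained from $v$ by substituting $P_i(s)$ for $y$. It is admissible for $\G_i$, and
\begin{equation}\label{E:branch}
\G(v)=v(x)\,p+\Psi_i=\G_i(v_i)\in T.
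\end{equation}

\emph{Proof of} (M2). Let $x,y,z$ denote also a system of parameters of $R$, and let $w\in U_i$. Choose a maximal ideal $\mathfrak n$ of the polynomial ring $R[s]$ which contains $\m$ and $P_i(s)$, and put
\[R'=R[s]_{\mathfrak n}/(xs-y).\]
As $\dim R[s]_{\mathfrak n}=d+1$ and $xs-y\in\mathfrak n$, we have $\dim R'\ge d$. The quotient $R'/(x,P_i(s),z)$ is a localization of $R[s]/(x,y,z,P_i(s))$, so it is Artinian. Therefore $\dim R'=d$, and $x,P_i(s),z$ is a system of parameters of $R'$.

Apply (M2) to $\G_i$ and to this system. We get a local valuation $v'$ of $R'$ inducing a valuation $v_i$, admissible for $\G_i$, with $\G_i(v_i)=w$. The restriction of $v'$ to $R$ is local. Let $v$ be the valuation it induces on $\Lambda$. Since $v(x)<\infty$ and $xs=y$ in $R'$, the extension of $v$ to $\Lambda[1/x]$ agrees with $v'$ on polynomials in $x,s,z$. Thus $v(s)\ge0$, $v(P_i(s))>0$, and $v(P_l(s))=0$ for $l\ne i$. By \eqref{E:dist}, $v$ is admissible for $\G$, and \eqref{E:branch} gives $\G(v)=w$.
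\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{T:C}]
Let $\Sigma$ be adapted to $T$ and let $\tau\in\Sigma_T$. At a point of $\mathring\tau$, the rational vectors of $\langle\tau\rangle$ point into $T$. So do the rational vectors of $\mathring\tau'$, if $\tau'\in\Sigma_T$ has $\tau$ as a face. Say that $U$ is \emph{available at $\tau$} if it is reachable from some rational point of $\mathring\tau$ in some direction belonging to $\langle\tau\rangle$.

(a) \emph{Availability at $\tau$ is stable under finite unions.} By Lemma~\ref{L:graft} with $r=1$, a set available at $\tau$ is reachable from any rational point of $\mathring\tau$, in a direction belonging to $\langle\tau\rangle$. We may therefore use the same point $p$ for all the sets, and apply Lemma~\ref{L:graft} with $p'=p$.

(b) \emph{The set $\mathring\tau$ is available at $\tau$.} Let $n_1,\dotsc,n_e$ be the primitive generators of the regular cone $\tau$, so that $e\le d$, and put $p=\sum n_i$. Then $\mathring\tau$ is the union of the sets $\R_{>0}\,p+\sum_{j\in S}\R_{>0}\,n_j$, for $S\subsetneq\{1,\dotsc,e\}$. Each of them is available at $\tau$ by Lemma~\ref{L:leaf}, where for $S=\emptyset$ we take $a_2=p$. Now apply (a).

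(c) \emph{If $\rho$ is linked to $\tau_1$, the same sets are available at $\rho$ and at $\tau_1$.} Choose rational points $q_i$ satisfying \eqref{E:link}, and a rational point $p\in\mathring\rho$. The segment $[p,p+q_1]$ lies in $T$, and $p+q_1\in\mathring\tau_1$. Moreover,
\begin{equation}\label{E:opposite}
-q_1=q_2+\dots+q_r-(q_1+\dots+q_r)
\end{equation}
is a sum of vectors pointing into $T$ at $p$.

Let $U$ be available at $\rho$. As in (a), it is reachable from $p$ in a direction $u\in\langle\rho\rangle$. By \eqref{E:opposite}, Lemma~\ref{L:graft} applies with $p'=p+q_1$. So $U$ is reachable from $p+q_1$ in the direction $-q_1$, and it is available at $\tau_1$.

Conversely, let $U$ be available at $\tau_1$. It is reachable from $p+q_1$ in a direction $u\in\langle\tau_1\rangle$. As $q_1-u$ points into $T$ at $p+q_1$, Lemma~\ref{L:graft} makes $U$ reachable from $p$ in the direction $q_1$. By \eqref{E:opposite}, we may apply that lemma again with $p'=p$. So $U$ is reachable from $p$ in the direction $0$, and it is available at $\rho$.

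The graph of $T$ is connected, by Lemma~\ref{L:graph}. By (a), (b) and (c), some model $\G$ covers the whole of $T$. After rescaling, its vectors $p$ and $a_j$ lie in $N$. Define
\[\gamma(m)=x^{\langle p,m\rangle}\prod_jg_j^{\langle a_j,m\rangle}\in\Lambda\qquad(m\in\Gamma),\]
and evaluate on a system of parameters of a $d$-dimensional Noetherian local ring. The resulting morphism is local, because $p\in\mathring\sigma$. All the exponents are positive when $m$ is interior to $\check\sigma$. So, for a local valuation $v$, the point $\Phi_\gamma(v)$ is finite exactly when $v$ induces an admissible valuation, and then it equals $\G(v)$. By (M1) and (M2), $T(\gamma)=T$. Since $T\neq\emptyset$, the morphism $\gamma$ is nonvanishing.
\end{proof}

\begin{corollary}\label{C:closed}
Let $R$ be a unibranch Noetherian local domain of dimension $d\geq1$. Let $P\subset\sigma$ be the support of a rational fan, and let $\Sigma$ be adapted to $P$. Then $P=\nntrop(\gamma)\cap N_\R$ for some nonvanishing local morphism $\gamma$ if and only if $\dim P\le d$ and all the maximal cones of $\Sigma_P$ are vertices of a single component of the graph of $P\cap\mathring\sigma$.
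\end{corollary}

\begin{proof}
By Theorems~\ref{T:A}(3) and~\ref{T:C}, such a $\gamma$ exists exactly when $\dim P\le d$ and $P\cap\mathring\sigma$ contains a taut rational conical set which is dense in $P$. Such a set meets the relative interior of every maximal cone, so these cones lie in one component, by Lemma~\ref{L:graph}. Conversely, the cones occurring in a relation \eqref{E:link} all belong to the same component. So the relative interiors of the cones of a component form a taut set, which is dense if the component contains all the maximal cones.
\end{proof}

\begin{remark}
For reducible rings, the only constraint on $T(\gamma)$ is the one given by Theorem~\ref{T:A}. Indeed, a nonempty rational conical set in $\mathring\sigma$ is a finite union of relatively open cones, each of which is taut. Realize them over rings $K[[X_1,\dotsc,X_d]]$, and take the fiber product of these rings over $K$. Each valuation of this complete local ring factors through one of the projections, so the union is realized.
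\end{remark}

\section{Comparison with the literature}\label{S:lit}

We indicate here the closest earlier results and the origin of the methods, and we state what remains open.
\medskip

The polyhedral nature of sets of values of valuations goes back to Bergman \cite{Be71} and to Bieri and Groves \cite{BG84}, who also treated valuations nonnegative on a Dedekind domain. The criterion of Theorem~\ref{T:center}, without a prescribed center, is in the spirit of the work of Bieri and Strebel \cite{BS81}.

Local tropicalizations of ideals of power series over a field were studied by Touda \cite{To05} and Shibuta \cite{Sh10}. The general definitions and Theorem~\ref{T:PS} are those of \cite{PS13}, where Theorem 11.14 extends the piecewise linearity to certain integral or flat extensions. See \cite{CPS23} for later developments and \cite{PS25} for a survey. Markwig and Ren \cite{MR15,MR16} studied Gr\"obner fans and tropical varieties of ideals of $A[[t]][x]$, for certain coefficient rings $A$.

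In non-archimedean geometry, the images of compact analytic spaces are polyhedral by results of Berkovich and Ducros \cite{D12}. Purity results in that setting are due to Gubler \cite{Gu07} and to Gubler and Rabinoff \cite{GR25}. Ulirsch \cite{U15} proved polyhedrality for subvarieties of log-regular varieties, and observed that the dimension may drop.

When $R$ is complete and contains a field, the polyhedrality of $\nntrop(\gamma)$ can also be deduced from Theorem~\ref{T:PS}, by adding generators of $\m$ and projecting. What Theorem~\ref{T:A} and Corollary~\ref{C:uniform} add is the case of all Noetherian rings, the description of the image itself, and the uniformity in the center. We know of no earlier result of the type of Theorem~\ref{T:C}.

Proposition~\ref{P:fan} adapts the Gr\"obner fan of Mora and Robbiano \cite{MR88} to coefficients in a ring. Its compactness argument is that of Sikora \cite{Si04} and Boldini, as used in \cite[Section 9]{PS13}. Lemma~\ref{L:orbits} is a local form of a lemma of Tevelev \cite{Te07}. Deriving the balancing condition from degrees on boundary curves is classical, see \cite{ST08}. Zariski's connectedness theorem was applied to tropical curves by Cartwright and Payne \cite{CP12}. For $d=2$, our models describe piecewise linear maps on finite subtrees of the valuative tree of Favre and Jonsson \cite{FJ04}, and this picture suggested the construction of Section~\ref{S:real}.

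Two questions are not settled here. The morphisms that we construct have an ideal $J$ of height one, and Theorem~\ref{T:B} shows that a larger height imposes further conditions.

\begin{problem}
Characterize the exact tropicalizations of complete local domains when the height of $J$ is prescribed. For $\m$-primary $J$, this is closely related to the realizability of balanced fans by subvarieties of tori.
\end{problem}

\begin{problem}
Given a Noetherian local domain which is not unibranch, determine its exact tropicalizations in terms of its branches and of the way in which they meet.
\end{problem}

\end{document}
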